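\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{note}{Note}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pr}{\noindent{\sc Proof}\quad}
\newcommand{\myqed}{\hfill\rule[-2pt]{3pt}{6pt}\medskip}

\begin{document}
\title{\large\bf Extended supersymmetry in unitary vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ supercurrents in a unitary vertex operator superalgebra whose charges satisfy $\{Q^i,Q^j\}=2\delta^{ij}L_{-1}$, without assuming that their operator products close. For $N=3,4$ they generate a tensor product of $N=3$, small $N=4$ and large $N=4$ superconformal algebras. For $N\ge5$ the central charge $c$ is a multiple of $12$ and $N^2-25N+48\le 2c$. The Conway moonshine module has $N=24$ at $c=12$, a second theory has $N=25$ at $c=24$, and each is characterized by these two numbers. As an application all central charges compatible with $N\le24$ supersymmetries are determined.
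\end{abstract}

\section{Introduction}

A chiral conformal field theory has $N$ supersymmetries if it contains odd fields $G^1,\dots,G^N$ of weight $\frac32$ whose charges $Q^i=\mathrm{Res}_z\,G^i(z)$ satisfy
\begin{equation}\label{susy}
\{Q^i,Q^j\}=2\delta^{ij}L_{-1}.
\end{equation}
This relation fixes the operator product of $G^i$ with $G^j$ up to a current $J^{ij}$. It does not fix the product of $J^{ij}$ with $G^k$. That product may contain new fields, which may in turn produce infinitely many others.

The classifications of superconformal algebras assume that this process stops. Yamamoto \cite{Y} classified the simple algebras that close linearly on the stress tensor and finitely many fields of weights $\frac32,1,\frac12$. His list contains the family $N_4^\alpha$, the centerless form of the large $N=4$ algebras of \cite{STP}. All finite simple Lie conformal superalgebras were classified in \cite{FK}; see \cite{CLY} for the Kac--van de Leur conjecture. A nonzero central charge occurs in these lists only for $N\le4$. The quadratic algebras of \cite{FL,KMP} allow any number of supercurrents, but their quadratic terms in general violate (\ref{susy}).

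The bound $N\le4$ is also familiar for irreducible sigma models and for non-abelian group manifolds \cite{AF,SSTV}. Free bosons and fermions realize every $N$, and it has been suggested that large supersymmetry forces a theory to be free; see \cite{Sei} for the case $(8,8)$. The lists above do not decide which pairs $(N,c)$ occur, since a theory need not satisfy any closure hypothesis.

We replace closure by unitarity and assume nothing else. In particular our restrictions apply to the holomorphic fields of any compact unitary conformal field theory. For $N=3$ and $N=4$ we show that closure is then automatic: the supercurrents generate a tensor product of central extensions of Yamamoto's algebras $K_3$, $S_2$ and $N_4^\alpha$ (section 4).

For $N\ge5$ the operator products never close in his sense. We show that $c=12n$ for an integer $n$, that the $J^{ij}$ generate the affine algebra of $\so_N$ at level $n$, and that the supercurrents lie in spin representations. It follows that $N^2-25N+48\le2c$ (section 5).

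This inequality permits $N=24$ at $c=12$ and $N=25$ at $c=24$. Both occur (section 6), although supercurrents bilinear in free fields give only $N=8$ and $N=9$ at these central charges. The first theory is the Conway moonshine module $V^{f\natural}$ of \cite{D}, and the second is built from the Niemeier lattice with root system $A_{24}$. Both are unique (section 7). Thus $V^{f\natural}$ is the unique most supersymmetric unitary theory with $c<24$, and no rationality or self-duality is assumed in this characterization. We obtain the exact set of central charges for every $N\le24$; for $5\le N\le24$ it is $12\Z_{>0}$. For $N\ge25$ we have bounds and examples, but not the exact set.

We work with the products of quasi-primary vectors used in \cite{Y}. Lemma \ref{lemX} and the antisymmetry statements of Proposition \ref{basic} are forms of the Clifford relations of \cite{HTT,Y}. The new ingredients are the positivity arguments in Propositions \ref{key} and \ref{Fzero}. The spinor attached to the Golay code is due to Duncan \cite{D}, who obtained one supercurrent from it; see also \cite{HMo}. In \cite{CDD} it was rotated to give $N=2$ and $N=4$ algebras in $V^{f\natural}$, and section 6 extends that idea. Level one orthogonal currents at $c=12$ are also known to arise from spacetime supersymmetry of the heterotic string \cite{MMS}, which is a different hypothesis from (\ref{susy}).

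\section{Preliminaries}

Let $V=\bigoplus_{h\in\frac12\Z_{\ge0}}V_h$ be a vertex operator superalgebra with $V_0=\C\vac$, $\dim V_h<\infty$, conformal vector $L$ and central charge $c>0$. The parity of $V_h$ is $2h$ modulo $2$. For $x\in V_h$ write $Y(x,z)=\sum x_{(n)}z^{-n-1}=\sum x_rz^{-r-h}$, and put $\partial=L_{-1}$. We often use skew-symmetry,
\begin{equation}\label{skew}
x_{(n)}y=(-1)^{p(x)p(y)}\sum_{j\ge0}\frac{(-1)^{n+j+1}}{j!}\,\partial^j\,y_{(n+j)}x .
\end{equation}
The space $V_1$ is a Lie algebra under $[x,y]=x_0y$. Each $x_0$ with $x\in V_1$ is a derivation of $V$.

We assume throughout that $V$ is unitary \cite{CGH}, with positive definite form $\langle\,,\rangle$ and $\|\vac\|=1$. Put $(x,y)=\mathrm{Re}\langle x,y\rangle$. A quasi-primary vector $x$ is {\it Hermitian} if $x_r^\dagger=x_{-r}$ for all $r$, and {\it anti-Hermitian} if $ix$ is Hermitian. We use the following standard facts.
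\begin{itemize}
\item[(U1)] $L$ is Hermitian, and in each weight the Hermitian vectors are a real form of the quasi-primary vectors. The map $\partial$ is injective in positive weights, its image is orthogonal to the quasi-primary vectors, and $L_1V_1=0$.
\item[(U2)] $V$ is simple, and so is every subalgebra generated by Hermitian vectors. Tensor products of unitary algebras are unitary.
\item[(U3)] A simple subalgebra of $V_1$ spanned by anti-Hermitian vectors has positive integral level, and $V$ is a sum of integrable highest weight modules over its affinization. Its Sugawara central charge is at most $c$, with equality only if $L$ is the Sugawara vector.
\end{itemize}

For quasi-primary $x,y\in V_{3/2}$ put, in the notation of \cite{Y},
$$x\bullet y=\tfrac12\bigl(x_{(0)}y+y_{(0)}x\bigr)\in V_2,\qquad x\circ y=x_{(1)}y\in V_1 .$$

\begin{lemma}\label{prod}
The product $\circ$ is antisymmetric, the vector $x\bullet y$ is quasi-primary, and
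$$x_{(0)}y=x\bullet y+\tfrac12\partial(x\circ y),\qquad L_2(x\bullet y)=\tfrac32\,x_{(2)}y .$$
Moreover $\{x_{-1/2},y_{-1/2}\}=(x\bullet y)_{-1}$, and this operator determines $x\bullet y$.
\end{lemma}
\pr
The first assertions follow from (\ref{skew}), $[L_1,x_{-1/2}]=x_{1/2}$ and $[L_2,x_{-1/2}]=\frac32x_{3/2}$. The anticommutator is $(x_{(0)}y)_{(0)}=(x\bullet y)_{(0)}$. Finally, a quasi-primary $z\in V_2$ satisfies $z_{(0)}L=\partial z$ by (\ref{skew}).
\myqed

\begin{definition}\rm
An {\it $N$-frame} of $V$ is a family of Hermitian quasi-primary vectors $G^1,\dots,G^N\in V_{3/2}$ such that the operators $Q^i=G^i_{-1/2}$ satisfy (\ref{susy}). Equivalently,
$$G^i\bullet G^j=2\delta^{ij}L .$$
\end{definition}

A subfamily of a frame is a frame. Two $N$-frames of $V$ and $V'$ give the $N$-frame $G^i\otimes\vac+\vac\otimes G'^i$ of $V\otimes V'$.

\begin{example}\label{free}\rm
Take $d$ free bosons $\alpha^q$ and $d$ free fermions $\psi^p$, so that $c=3d/2$. Let $A_1,\dots,A_N$ be real $d\times d$ matrices. The vectors $\sum_{p,q}(A_i)_{pq}\alpha^q_{-1}\psi^p_{-1/2}\vac$ form a frame if and only if $A_i^tA_j+A_j^tA_i=2\delta_{ij}$. By the Hurwitz--Radon theorem every $N$ occurs for some $d$. The maximum is $N=8$ for $c=12$ and $N=9$ for $c=24$, while $N=24$ requires $c\ge3072$.
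\end{example}

\section{The currents of a frame}

Fix an $N$-frame and put $\kappa=2c/3$ and $J^{ij}=\frac12G^i\circ G^j$. Lemma \ref{prod} gives $\langle G^i,G^j\rangle=\kappa\delta^{ij}$ and
$$\{G^i_r,G^j_s\}=2\delta^{ij}L_{r+s}+(r-s)J^{ij}_{r+s}+\tfrac c3\bigl(r^2-\tfrac14\bigr)\delta^{ij}\delta_{r+s,0}.$$
Taking adjoints shows that $J^{ij}$ is anti-Hermitian. Set
$$a_i=G^i_{-1/2},\qquad b_i=G^i_{1/2}=a_i^\dagger,\qquad T^{ij}=J^{ij}_0 .$$
The operator $T^{ij}$ is skew-adjoint, commutes with all $L_n$, preserves Hermitian vectors, and is a derivation of $\bullet$ and $\circ$. We have
\begin{equation}\label{ab}
\{a_i,a_j\}=2\delta^{ij}\partial,\quad \{b_i,b_j\}=2\delta^{ij}L_1,\quad \{b_i,a_j\}=2\delta^{ij}L_0+T^{ij},\quad [b_i,\partial]=a_i .
\end{equation}
Also $b_iV_{1/2}=0$, because $a_i\vac=0$.

Repeated indices are never summed. We regard $G$ as a linear map $u\mapsto G(u)$ on $\R^N$, and likewise write $T(u,v)$. Every orthonormal basis of $\R^N$ gives a frame, so each identity below holds in every such basis.

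\begin{lemma}\label{lemX}
Let $X\in V_{3/2}$ be quasi-primary with $G^i\bullet X=0$ for all $i$ in a set $I$. Put $K^i=\frac12b_iX$. Then $b_iK^j=-b_jK^i$ for $i,j\in I$, and
$$a_iK^i=X,\qquad a_iK^j=-a_jK^i=-T^{ij}X+\partial b_iK^j\quad(i\ne j).$$
\end{lemma}
\pr
The first identity follows from $\{b_i,b_j\}X=0$. Since $a_iX=\partial K^i$, we have
$$2a_iK^i=3X-b_i\partial K^i=3X-a_iK^i .$$
For $i\ne j$, the relation $\{a_i,a_j\}X=0$ gives $a_iK^j=-a_jK^i$. Hence
$$T^{ij}X=b_i\partial K^j+2a_jK^i=\partial b_iK^j-a_iK^j .$$
\myqed

\begin{proposition}\label{basic}
The vector $F^{ijk}=b_kJ^{ij}=J^{ij}_1G^k$ is anti-Hermitian and totally antisymmetric. There are totally antisymmetric quasi-primary vectors $H^{ijk}$ with
\begin{equation}\label{TG}
T^{ij}G^k=\delta^{jk}G^i-\delta^{ik}G^j+H^{ijk},\qquad a_kJ^{ij}=-T^{ij}G^k+\partial F^{ijk}.
\end{equation}
They satisfy $G^i\bullet H^{123}=0$ for $i=1,2,3$, and
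\begin{gather}
\tfrac12b_3H^{123}=J^{12}+[J^{23},J^{31}],\qquad a_3F^{123}=J^{12}+\tfrac12b_3H^{123},\label{bH}\\
\|J^{12}\|^2=\kappa/2,\qquad \|H^{123}\|^2+2\|F^{123}\|^2=\kappa .\label{norms}
\end{gather}
\end{proposition}
\pr
The equality $b_kJ^{ij}=J^{ij}_1G^k$ and the second formula in (\ref{TG}) are cases of (\ref{skew}). The vector $F^{ijk}=\frac12b_kb_iG^j$ is antisymmetric in $(i,j)$ and in $(k,i)$. It is anti-Hermitian, as one sees by taking adjoints in $[J^{ij}_m,G^k_r]=(T^{ij}G^k)_{m+r}+mF^{ijk}_{m+r}$.

Lemma \ref{lemX} with $X=G^j$ gives $a_iJ^{ij}=G^j$ for $i\neq j$. Thus
\begin{equation}\label{adapt}
T(u,v)G(v)=G(u)\qquad\text{for all orthonormal }u,v .
\end{equation}
So the trilinear map $H$ defined by (\ref{TG}) vanishes when its last two arguments coincide. It is therefore totally antisymmetric.

Applying $T^{12}$ to $G^3\bullet G^3=2L$ gives $G^3\bullet H^{123}=0$, and the cases $i=1,2$ follow by symmetry. Applying $T^{23}$ to $G^3\circ G^1$ gives the first formula in (\ref{bH}). The second follows from
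$$a_3b_3J^{12}=2J^{12}-b_3(-H^{123}+\partial F^{123})=2J^{12}+b_3H^{123}-a_3F^{123}.$$
Finally $\|J^{12}\|^2=\frac12(G^2,a_1J^{12})=\kappa/2$. The last formula is $\|a_3J^{12}\|^2+\|b_3J^{12}\|^2=2\|J^{12}\|^2$, since $\|\partial F^{123}\|=\|F^{123}\|$.
\myqed

The next proposition takes the place of a closure hypothesis.

\begin{proposition}\label{key}
{\rm (A)} If $N\ge3$, then $[J^{12},[J^{23},J^{31}]]=0$.

{\rm (B)} If $N\ge4$, then $[J^{12},J^{34}]=0$ and $b_4H^{123}=0$. For distinct $i,j,k,l$ the vector $U^{ijkl}=a_lF^{ijk}$ is totally antisymmetric.
\end{proposition}
\pr
Let $X$ be $H^{123}$ or $G^4$, and apply Lemma \ref{lemX} with $I=\{1,2,3\}$. For cyclic $(i,j,k)$ put
$$x_k=b_kT^{ij}X,\qquad y_k=a_kb_iK^j .$$
Since $T^{ij}X$ is quasi-primary and $a_k^2=\partial$,
\begin{equation}\label{orth}
(x_k,y_k)=(T^{ij}X,\partial b_iK^j)=0 .
\end{equation}
Compute $T^{23}K^1=\{b_2,a_3\}K^1$ and $T^{32}K^1=\{b_3,a_2\}K^1$ by Lemma \ref{lemX}. The results are
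$$T^{23}K^1=-x_2+y_2-y_3,\qquad -T^{23}K^1=x_3+y_2-y_3 .$$
These identities and their cyclic permutations show that $w=2y_k-x_k$ is independent of $k$, and that $2T^{23}K^1=-x_2-x_3$. On the other hand $2T^{23}K^1=T^{23}(G^1\circ X)=H^{123}\circ X+x_1$. Together with (\ref{orth}) this gives
\begin{equation}\label{sumx}
x_1+x_2+x_3+H^{123}\circ X=0,\qquad \|x_k\|^2=-(x_k,w).
\end{equation}

If $X=H^{123}$, then $H^{123}\circ X=0$. Summing the second relation over $k$ gives $x_k=0$. Hence $T^{23}K^1=0$. By (\ref{bH}) we have $K^1=J^{23}+[J^{31},J^{12}]$, so this is (A) with permuted indices.

If $X=G^4$, then $x_l=-\epsilon^{ijkl}b_lH^{ijk}$ and $y_l=-\epsilon^{ijkl}a_lF^{ijk}$ for $l=1,2,3$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Define $x_4,y_4$ by the same formulas, so that $x_4=H^{123}\circ G^4$. Even permutations of the four indices permute the pairs $(x_l,y_l)$. Therefore $2y_4-x_4=w$ and $\|x_4\|^2=-(x_4,w)$ as well. Now (\ref{sumx}) gives $\sum_{l=1}^4\|x_l\|^2=0$. So all $x_l$ vanish, all $y_l$ are equal, and $T^{23}J^{14}=0$. This proves (B).
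\myqed

\section{Three and four supercharges}

For positive integers $k,k_+,k_-$ we use the following simple vertex operator superalgebras. The integers are the levels of their $\mathfrak{sl}_2$ currents.
\begin{center}
\begin{tabular}{l|l|l|l}
 & type & central charge & centerless form in \cite{Y}\\ \hline
$\mathcal K(k)$ & $N=3$ & $3k/2$ & $K_3$\\
$\mathcal S(k)$ & small $N=4$ & $6k$ & $S_2$\\
$\mathcal A(k_+,k_-)$ & large $N=4$ & $6k_+k_-/(k_++k_-)$ & $N_4^\alpha$, $\ \pm\alpha=\frac{k_+-k_-}{k_++k_-}$
\end{tabular}
\end{center}
They are all unitary, and their supercurrents form frames; see \cite{GS,KMP}.

Let $W$ be the vertex subalgebra generated by our frame. For $N=4$ and cyclic $(i,j,k)$ put $A_k^\pm=J^{ij}\pm J^{k4}$. Proposition \ref{key}(B) gives $[A_3^+,A_3^-]=0$. The group $SO(4)$ rotates the triples $A^+$ and $A^-$ independently, so
\begin{equation}\label{pm}
[A_k^+,A_l^-]=0\qquad\text{for all }k,l .
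\end{equation}

\begin{proposition}\label{close}
If $N=3$ and $H^{123}=0$, then $W\cong\mathcal K(k)$ for some $k$. If $N=4$ and $H^{ijk}=\alpha\sum_l\epsilon^{ijkl}G^l$ with $\alpha\in\R$, then $W$ is isomorphic to some $\mathcal S(k)$ or $\mathcal A(k_+,k_-)$.
\end{proposition}
\pr
Let $N=4$ and $U=U^{1234}$. By (\ref{ab}) and (\ref{bH}),
$$a_3F^{123}=J^{12}+\alpha J^{34},\quad a_4F^{123}=U,\quad a_4U=\partial F^{123},\quad b_4U=F^{123}.$$
Combine these formulas and their images under even permutations with Proposition \ref{basic}. They show that the $\C[\partial]$-span of $\vac,L,G^i,J^{ij},F^{ijk},U$ is stable under all $G^i_{(n)}$ with $n\ge0$, and that this action depends only on $\alpha$ and $c$. The span is generated by the $G^i$. So it is a Lie conformal superalgebra whose products, and hence whose simple vertex algebra $W$, are determined by $\alpha$ and $c$.

By (\ref{norms}) we have $|\alpha|\le1$. If $|\alpha|<1$, the relations obtained are those of the large $N=4$ algebra. If $\alpha=\pm1$, then $F^{ijk}=0$, $U=0$ and $J^{34}=\mp J^{12}$, and they are those of the small $N=4$ algebra.

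It remains to find the levels. By (\ref{bH}) and (\ref{pm}), $[A_1^\pm,A_2^\pm]=-2(1\mp\alpha)A_3^\pm$ cyclically. Also $(J^{12},J^{34})=\frac12(a_3J^{12},G^4)=-\alpha\kappa/2$, so $\|A_k^\pm\|^2=(1\mp\alpha)\kappa$. Each nonzero triple therefore spans $\mathfrak{sl}_2$ at level $c/(3(1\mp\alpha))$. This is a positive integer by (U3), and the values of $c$ and $\alpha$ in the table follow.

For $N=3$ and $H^{123}=0$ the same argument applies without $U$. Here $a_3F^{123}=J^{12}$ and $[J^{23},J^{31}]=-J^{12}$, and the level is $2c/3$.
\myqed

Below, $*$ denotes either of the products $\bullet$ and $\circ$.

\begin{lemma}\label{split}
Suppose that $G=\sum_aG_a$, where the $G_a$ are nonzero linear maps from $\R^N$ to Hermitian vectors of $W$. Suppose that $G_a(u)*G_b(v)=0$ for $a\ne b$ and all $u,v$, and that $G_a(u)\bullet G_a(v)=0$ for $u\perp v$. Then $W$ is the tensor product of the subalgebras $W_a$ generated by the $G_a$, and $G_a$ is a frame of $W_a$.
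\end{lemma}
\pr
By Lemma \ref{prod} the $W_a$ commute with each other. Polarization gives $G_a^i\bullet G_a^j=2\delta^{ij}L_a$ for vectors $L_a\in W_a$ with $\sum L_a=L$. Since $L-L_a$ commutes with $W_a$, the vector $L_a$ is a conformal vector of $W_a$. The map $\bigotimes W_a\to W$ is onto, and it is injective by (U2).
\myqed

Call a linear map $X$ from $\R^N$ to the quasi-primary vectors of $V_{3/2}$ {\it adapted} if it satisfies (\ref{adapt}) in place of $G$. Adapted maps form a finite-dimensional space with inner product $\sum_i\langle X^i,Y^i\rangle$. As for $G$, the tensor $T^{ij}X^k-\delta^{jk}X^i+\delta^{ik}X^j$ is totally antisymmetric.

\begin{theorem}\label{three}
For $N=3$ the algebra $W$ is a finite tensor product of algebras $\mathcal K(k)$, $\mathcal S(k)$ and $\mathcal A(k_+,k_-)$.
\end{theorem}
\pr
We use only positively oriented bases. For cyclic $(i,j,k)$ put $\jmath^k=J^{ij}$, $T_k=T^{ij}$ and $t^k=[\jmath^i,\jmath^j]$. Put $R=t^3_0=[T_1,T_2]$. Proposition \ref{key}(A) and polarization give
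\begin{equation}\label{jt}
[\jmath^k,t^l]+[\jmath^l,t^k]=0\qquad\text{for all }k,l .
\end{equation}
In particular $R$ commutes with $T_3$.

Let $X$ be adapted. Then $T_iX^j=\delta^{ij}X^0-\sum_k\epsilon^{ijk}X^k$ for a vector $X^0$ independent of the basis. Put $X'^k=-T_kX^0$. Expanding the commutator $R$, we find
$$RX^1=X^2+X'^2,\qquad RX^2=-X^1-X'^1,\qquad RX^3=-2X^0 .$$
The equation $T_3RX^1=RT_3X^1$ now reads $T_3X'^2=X'^1$. This holds in every basis, so $X'$ is adapted. The operator $X\mapsto X'$ is positive semidefinite, because $\sum_k\langle X'^k,Y^k\rangle=3\langle X^0,Y^0\rangle$.

Decompose $G=\sum_aG_a$ with $G_a'=\alpha_a^2G_a\neq0$ and distinct $\alpha_a\ge0$. Each $G_a$ is obtained from $G$ by a real polynomial in this operator, so its values are Hermitian vectors of $W$. Put $H_a=G_a^0$, which vanishes if $\alpha_a=0$.

The vector $E_a=G_a^1+iG_a^2$ is a joint eigenvector of $(T_3,R)$ with eigenvalues $(i,-i(1+\alpha_a^2))$. On the span of $G_b^3$ and $H_b$ we have $R=-2T_3$ and $T_3^2=-\alpha_b^2$. Let $D_{b,\eta}$ be the component of $G_b^3$ on which $T_3=i\eta$, where $\eta=\pm\alpha_b$. These components span the same space as $G_b^3$ and $H_b$. The product $E_a*D_{b,\eta}$ lies in the joint eigenspace with eigenvalues $(i\mu,-i\nu)$, where
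$$\mu=1+\eta,\qquad \nu=\mu^2+\alpha_a^2-\alpha_b^2 .$$
The pair $(\mu,\nu)$ determines $(a,b,\eta)$. So these products are the joint eigencomponents of $(G^1+iG^2)*G^3$.

For the product $\bullet$ this vector is zero. For $\circ$ it is $2i(\jmath^1+i\jmath^2)$. Now $T_3(\jmath^1+i\jmath^2)=-i(t^1+it^2)$, and (\ref{jt}) gives
$$T_3^2(\jmath^1+i\jmath^2)=-iR(\jmath^1+i\jmath^2).$$
So its nonzero components have $\nu=\mu^2$, that is, $a=b$.

The same argument applies with $-i$ in place of $i$, and in every basis. We conclude that
\begin{equation}\label{van}
G_a(u)*G_b(v)=0\quad(u\perp v),\qquad G_a(u)*H_b=0 ,
\end{equation}
for all $a,b$ if $*$ is $\bullet$, and for $a\ne b$ if $*$ is $\circ$. Apply $T_3$ to $G_a^3*H_b=0$ and to $H_a*G_b^3=0$. This gives
\begin{equation}\label{HH}
\alpha_b^2\,G_a^3*G_b^3=H_a*H_b=\alpha_a^2\,G_a^3*G_b^3 .
\end{equation}
Hence $G_a^3*G_b^3=0$ for $a\ne b$, and Lemma \ref{split} applies.

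If $\alpha_a=0$, the first case of Proposition \ref{close} describes $W_a$. If $\alpha_a>0$, put $G_a^4=H_a/\alpha_a$. By (\ref{van}) and (\ref{HH}) the vectors $G_a^1,\dots,G_a^4$ form a frame of $W_a$. Since $T_kG_a^k=\alpha_aG_a^4$ and $T_kG_a^4=-\alpha_aG_a^k$, the second case applies.
\myqed

\begin{theorem}\label{four}
For $N=4$ the algebra $W$ is a finite tensor product of algebras $\mathcal S(k)$ and $\mathcal A(k_+,k_-)$.
\end{theorem}
\pr
For an adapted $X$ define $\tilde X$ by
$$T^{ij}X^k=\delta^{jk}X^i-\delta^{ik}X^j+\sum_l\epsilon^{ijkl}\tilde X^l .$$
By Proposition \ref{key}(B),
$$T^{34}\tilde X^4=T^{12}T^{34}X^3=-T^{12}X^4=\tilde X^3$$
in every positively oriented basis. So $\tilde X$ is adapted. The operator $X\mapsto\tilde X$ is self-adjoint, because $\langle\tilde X^4,Y^4\rangle=\langle X^3,\tilde Y^3\rangle$. Decompose $G=\sum_aG_a$ with $\tilde G_a=\alpha_aG_a\ne0$ and distinct real $\alpha_a$. As before, the values of $G_a$ are Hermitian vectors of $W$.

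Fix a sign. The product $(G_a^1+iG_a^2)*(G_b^3\pm iG_b^4)$ lies in the joint eigenspace of $(T^{12},T^{34})$ with eigenvalues
$$\bigl(i(1\mp\alpha_b),\ i(\pm1-\alpha_a)\bigr).$$
These determine $(a,b)$. The sum of the products over $a,b$ is zero for $\bullet$. For $\circ$ it is $2(iA_1^\pm-A_2^\pm)$, which is killed by $T^{12}\mp T^{34}$ by (\ref{pm}). So only terms with $a=b$ survive for $\circ$.

The same holds with $-i$ in place of $i$. Thus $G_a(u)*G_b(v)=0$ for $u\perp v$, for all $a,b$ if $*$ is $\bullet$, and for $a\ne b$ if $*$ is $\circ$. By polarization $G_a^3*G_b^3=G_a^4*G_b^4$ in these cases. Applying $T^{12}$ to $G_a^3*G_b^4=0$ then gives $(\alpha_a-\alpha_b)\,G_a^3*G_b^3=0$. Now apply Lemma \ref{split} and Proposition \ref{close}.
\myqed

\section{Five or more supercharges}

Throughout this section $N\ge5$.

\begin{proposition}\label{Fzero}
All the vectors $F^{ijk}$ vanish.
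\end{proposition}
\pr
We first collect three facts. For $\psi,\chi\in V_{1/2}$, (\ref{ab}) gives $(a_i\psi,a_j\chi)=(\psi,(\delta^{ij}+T^{ij})\chi)$. Hence
\begin{equation}\label{contr}
\|a_i\psi+a_jT^{ij}\psi\|^2=\|\psi\|^2-\|T^{ij}\psi\|^2\qquad(i\ne j).
\end{equation}
So $T^{ij}$ is a skew-adjoint contraction on $V_{1/2}$. In particular $\|T^{ij}\psi\|=\|\psi\|$ holds if and only if $(T^{ij})^2\psi=-\psi$.

Next, let all indices be distinct. Applying $T^{ij}$ to $b_jJ^{kl}$ and using Proposition \ref{key}(B), we get
\begin{equation}\label{TF}
T^{ij}F^{jkl}=F^{ikl}.
\end{equation}
The vector $T^{lm}F^{ijk}=b_lU^{ijkm}$ is antisymmetric in $(l,m)$ and in $(i,j,k,m)$. So it is totally antisymmetric, and we may put
$$P=T^{45}F^{123}=T^{34}F^{125}=T^{12}F^{345}.$$

Finally, let $\psi,\chi,\varphi$ lie in the real span of the $F^{ijk}$, and put
$$\omega(\psi,\chi,\varphi)=\bigl((a_4\psi)_0\chi,\varphi\bigr).$$
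The operator $(a_4\psi)_0=\{a_4,\psi_{1/2}\}=\{b_4,\psi_{-1/2}\}$ is skew-adjoint, since $\psi$ is anti-Hermitian. As $\psi_{1/2}\chi\in\C\vac$, (\ref{skew}) gives
$$(a_4\psi)_0\chi=\psi_{1/2}a_4\chi=-(a_4\chi)_0\psi .$$
Thus $\omega$ is totally antisymmetric.

By (\ref{bH}) we have $a_4F^{345}=2J^{53}+[J^{34},J^{45}]$. By (\ref{TF}) both $T^{53}F^{123}$ and $T^{45}T^{34}F^{123}$ equal $F^{125}$. So $(a_4F^{345})_0F^{123}=F^{125}+T^{34}P$, and
$$\bigl(U^{1234}_0F^{125},F^{345}\bigr)=\omega(F^{123},F^{125},F^{345})=\omega(F^{345},F^{123},F^{125})=\|F^{125}\|^2-\|P\|^2 .$$
Exchange the indices $1,2$ with $3,4$. This fixes $U^{1234}$ and $P$, and it changes the sign of the left side because $U^{1234}_0$ is skew-adjoint. Therefore
$$\|F^{125}\|^2+\|F^{345}\|^2=2\|P\|^2 .$$
By (\ref{contr}) each term on the left is at least $\|P\|^2$, so each equals $\|P\|^2$. Permuting the indices, we get $\|F^{ijk}\|=\|P\|$ for all distinct $i,j,k\le5$.

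It follows that $F^{123}=-T^{45}P$ and $(T^{12})^2F^{345}=-F^{345}$. The latter gives $(T^{12})^2P=-P$. Since $T^{12}$ commutes with $T^{45}$, we obtain $(T^{12})^2F^{123}=-F^{123}$. Now (\ref{contr}) gives $a_1F^{123}=-a_2T^{12}F^{123}$. Hence
$$\|F^{123}\|^2=(J^{23},a_1F^{123})=-(b_2J^{23},T^{12}F^{123})=0,$$
because $b_2J^{23}=F^{232}=0$.
\myqed

\begin{theorem}\label{five}
The currents $J^{ij}$ span a Lie algebra $\so_N$ of level $n=c/12$. In particular $n$ is a positive integer. The $G^i$ are affine primary vectors and generate a sum of spin representations of $\so_N$. Moreover
\begin{equation}\label{bound}
N^2-25N+48\le2c ,
\end{equation}
with equality only if $L$ is the Sugawara vector of $\so_N$.
\end{theorem}
\pr
By (\ref{bH}) and Propositions \ref{key} and \ref{Fzero}, we have
$$[J^{ij},J^{jk}]=2J^{ik},\qquad [J^{ij},J^{kl}]=0$$
for distinct indices. So the nonzero vectors $\frac12J^{ij}$ satisfy the relations of the standard basis of the simple Lie algebra $\so_N$. The level is $\|\frac12J^{12}\|^2=\kappa/8=c/12$, and it is an integer by (U3).

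The $G^k$ are affine primary because $J_1^{ij}G^k=F^{ijk}=0$. Since $H^{123}=-a_1J^{23}$,
$$(T^{12})^2G^3=T^{12}H^{123}=a_2J^{23}-2a_1J^{13}=-G^3 .$$
Together with (\ref{adapt}), this shows that every $G^k$ lies in the space
$$\{x\in V_{3/2}\mid T(u,v)^2x=-x\ \text{ for all orthonormal }u,v\}.$$
This space is stable under the operators $\exp(sT^{ij})$, $s\in\R$, so it is an $\so_N$-module. All its weights have the form $(\pm\frac12,\dots,\pm\frac12)$. Hence it is a sum of spin representations.

Finally, (U3) gives
$$\frac{nN(N-1)}{2(n+N-2)}\le12n ,$$
with equality only if $L$ is the Sugawara vector. This inequality is (\ref{bound}).
\myqed

\begin{note}\rm
By Proposition \ref{key}(B) and (\ref{norms}), the quasi-primary vector $G^4\bullet H^{123}=a_4H^{123}$ has squared norm $3\kappa$. It is orthogonal to $L$, because $(G^4,H^{123})=-2(J^{12},J^{34})=0$. So for $N\ge5$ there is always a second quasi-primary field of weight $2$, and the closure hypothesis of \cite{Y} always fails.
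\end{note}

\section{Frames from the Golay code}

We use two known self-dual vertex operator superalgebras.

The first is the Conway moonshine module $V^{f\natural}$ \cite{D}, with $c=12$. Its even part is the simple affine algebra of $\so_{24}$ at level $1$. Its odd part is the level one half-spin module, of lowest weight $\frac32$.

For the second, let $\Gamma$ be the Niemeier lattice with root system $A_{24}$. Let $V_\Gamma^+$ be the fixed subalgebra of a lift $\theta$ of $-1$ to the lattice algebra $V_\Gamma$. It has exactly one irreducible module with weights in $\frac12+\Z$. This module is a part of the $\theta$-twisted module, and its lowest weight space has weight $\frac32$ and dimension $2^{12}$ \cite{AD}. Adjoining it to $V_\Gamma^+$ gives a self-dual vertex operator superalgebra $V^\Gamma$ with $c=24$; see \cite{DGH} for the Leech lattice and \cite{HM} in general. The weight one space of $V^\Gamma$ is $\mathfrak{sl}_{25}^\theta=\so_{25}$, at level $2$.

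Both algebras are unitary. Indeed, by \cite{Ga} this holds for every self-dual, strongly rational superalgebra with $c\le24$, nonzero odd part and nonzero weight one space.

In both algebras $L$ is the Sugawara vector, by (U3). Write $\Lambda^p$ for the $p$-th exterior power of the vector representation. The integrable modules of $\so_{25}$ at level $2$ have the following top spaces and lowest weights.
\begin{equation}\label{list}
\begin{array}{c|ccccc}
\text{top space}&\Lambda^0&2\varpi_1&\Lambda^p\ (1\le p\le12)&\varpi_{12}\ (\text{spin})&\varpi_1+\varpi_{12}\\ \hline
\text{weight}&0&1&p(25-p)/50&3/2&2
\end{array}
\end{equation}
Among the $\Lambda^p$ with $1\le p\le12$, only $\Lambda^5$ and $\Lambda^{10}$ have weight in $\frac12\Z$. Their weights are $2$ and $3$.

\begin{lemma}\label{V2}
Let $(V,N)$ be $(V^{f\natural},24)$ or $(V^\Gamma,25)$. Then $S=V_{3/2}$ is an irreducible spin representation of $\so_N$ and consists of quasi-primary vectors. Every constituent of $S\otimes S$ that occurs in $V_2$ is one of $\Lambda^0,\Lambda^2,\Lambda^4,\Lambda^5$. The invariants in $V_2$ are $\C L$.
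\end{lemma}
\pr
In both cases $V_{1/2}=0$. For $V^\Gamma$ the description of $S$ follows from (\ref{list}) and $\dim S=2^{12}$.

The weight two space of the affine vacuum module is a quotient of $\so_N\oplus\mathrm{Sym}^2\so_N$. This module has the constituents $\Lambda^2$, $\Lambda^0$, $\Lambda^4$, $2\varpi_1$ and $2\varpi_2$, each once. For $V^{f\natural}$ there is nothing else in $V_2$. For $V^\Gamma$ the affine module $2\varpi_1$ does not occur, as $V_1=\so_{25}$. So the rest of $V_2$ consists of copies of $\Lambda^5$ and $\varpi_1+\varpi_{12}$. All constituents of $S\otimes S$ are contained in exterior powers, and the lemma follows.
\myqed

Let $\gamma^1,\dots,\gamma^{24}$ be anticommuting symmetric involutions of the Euclidean space $\R^{4096}$, whose inner product we write as $x\cdot y$. Put $\gamma^{25}=\gamma^1\cdots\gamma^{24}$. For $K\subset\{1,\dots,25\}$ let $\gamma^K$ be the ordered product. For $N=25$ the real spin representation is the whole space. For $N=24$ it is an eigenspace of $\gamma^{25}$.

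\begin{lemma}\label{golay}
Each eigenspace of $\gamma^{25}$ contains a vector $\tau\ne0$ such that $\tau\cdot\gamma^K\tau=0$ for all $K\subset\{1,\dots,25\}$ with $2\le|K|\le7$.
\end{lemma}
\pr
This is the vector of \cite{D}. The Golay code $\mathcal C$ is a self-dual, doubly even code of length $24$ and minimum weight $8$. The $\gamma^C$ with $C\in\mathcal C$ are commuting symmetric involutions, and $\gamma^{25}$ is one of them. Let $\tau$ be a common eigenvector in the given eigenspace.

Put $K'=K\setminus\{25\}$. Then $\tau\cdot\gamma^K\tau=\pm\,\tau\cdot\gamma^{K'}\tau$ and $1\le|K'|\le7$, so $K'\notin\mathcal C=\mathcal C^\perp$. Some $C\in\mathcal C$ therefore meets $K'$ in an odd number of points. Then $\gamma^C$ anticommutes with $\gamma^{K'}$, and the inner product vanishes.
\myqed

\begin{theorem}\label{exist}
The algebra $V^{f\natural}$ has a $24$-frame, and $V^\Gamma$ has a $25$-frame.
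\end{theorem}
\pr
The anti-Hermitian currents form a compact real form of $\so_N$, which preserves the Hermitian vectors of $S$. Invariant real forms of an irreducible representation differ by a scalar. So we may identify the Hermitian vectors of $S$ with the real spin representation above.

The module $S\otimes S$ is multiplicity free, and its projection to $\Lambda^p$ has the coordinates $x\cdot\gamma^Ky$ with $|K|=p$. For $p=2$ these are antisymmetric in $x,y$. The product $\bullet$ is symmetric and equivariant. Hence Lemma \ref{V2} and Schur's lemma give
$$x\bullet y=\lambda\,(x\cdot y)\,L+\sum_{|K|=4,5}(x\cdot\gamma^Ky)\,z_K ,$$
where $K\subset\{1,\dots,N\}$ and the $z_K\in V_2$ lie in nontrivial isotypic components. Applying $L_2$ with $x=y$, we get $\lambda c\,(x\cdot x)=3\|x\|^2$ by Lemma \ref{prod}. So $\lambda>0$.

Take $\tau$ as in Lemma \ref{golay}, normalized by $\lambda\,\tau\cdot\tau=2$. For $N=24$ take it in the eigenspace opposite to $S$. Put
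$$G^i=\gamma^i\tau\in S\qquad(1\le i\le N).$$
If $|K|$ is $4$ or $5$, then $\gamma^i\gamma^K\gamma^j=\pm\gamma^{K''}$ with $2\le|K''|\le7$. So $G^i\cdot\gamma^KG^j=0$. Also $G^i\cdot G^j=\delta^{ij}\,\tau\cdot\tau$. Therefore $G^i\bullet G^j=2\delta^{ij}L$.
\myqed

\section{Classification of the central charges}

We first treat the two cases of equality in (\ref{bound}) that have $c\le24$. We use the standard fact that the odd part $V_{\bar1}$ of a simple superalgebra is an irreducible module over the even part $V_{\bar0}$. When $V_{\bar0}$ is strongly rational, $V_{\bar1}$ is a simple current \cite{McR}. The pair $(V_{\bar0},V_{\bar1})$ then determines $V$ up to isomorphism.

\begin{proposition}\label{uniq}
If $c=12$ and $V$ has a $24$-frame, then $V\cong V^{f\natural}$. If $c=24$ and $V$ has a $25$-frame, then $V\cong V^\Gamma$.
\end{proposition}
\pr
In both cases $L$ is the Sugawara vector, by Theorem \ref{five}.

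Let $c=12$. The integrable level one modules of $\so_{24}$ have lowest weights $0,\frac12,\frac32,\frac32$. Since $V_0=\C\vac$, the algebra $V_{\bar0}$ is the vacuum module. The irreducible module $V_{\bar1}$ contains a spin representation, so it is a half-spin module. The two half-spin modules are exchanged by an automorphism of $V_{\bar0}$. Hence $V\cong V^{f\natural}$.

Let $c=24$, and let $B$ be the affine subalgebra. By (\ref{list}), $V_{\bar1}$ is a sum of spin modules of $B$. So the center of $\mathrm{Spin}(25)$ acts by $-1$ on $V_{\bar1}$. It acts trivially on $V_{\bar0}$, which is spanned by products of odd vectors. Thus $V_{\bar0}$ is a finite sum of modules with top spaces $\Lambda^0$, $2\varpi_1$, $\Lambda^5$ and $\Lambda^{10}$.

These are exactly the $B$-modules occurring in $V_\Gamma$. Moreover $B=V_{A_{24}}^+=V_\Gamma^{\,D}$, where $D$ is the dihedral group of order $10$ generated by $\theta$ and the characters of $\Gamma/A_{24}\cong\Z/5\Z$. By \cite{McR} the direct sums of these modules form a braided tensor category equivalent to $\mathrm{Rep}\,D$, in which $V_\Gamma$ is the algebra of functions on $D$. By \cite{HKL} the extension $V_{\bar0}$ is a simple commutative algebra in this category. Such an algebra consists of the functions on $D/D'$ for a subgroup $D'$. So $V_{\bar0}\cong V_\Gamma^{\,D'}$.

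If $|D'|$ is $1$ or $5$, this algebra is $V_\Gamma$ or $V_{A_{24}}$. Neither has a module with weights in $\frac12+\Z$. If $D'=D$, then $V_{\bar1}$ is the spin module of $B$, which is not a simple current. Hence $D'$ is conjugate to $\langle\theta\rangle$, and $V_{\bar0}\cong V_\Gamma^+$. This determines $V_{\bar1}$, so $V\cong V^\Gamma$.
\myqed

For $N=1$ and $N=2$, section 3 shows that a frame generates the Neveu--Schwarz algebra and the $N=2$ algebra respectively. Their unitary central charges are classical. The remaining cases are as follows.

\begin{theorem}\label{main}
Let $\mathcal C_N$ be the set of central charges $c>0$ of unitary vertex operator superalgebras having an $N$-frame.
\begin{itemize}
\item[\rm(1)] $\mathcal C_4$ is the additive semigroup generated by the numbers $6kl/(k+l)$ with $k,l\in\Z_{>0}$. The set $\mathcal C_3$ is the additive semigroup generated by these numbers and $\frac32$.
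\item[\rm(2)] $\mathcal C_N=12\Z_{>0}$ for $5\le N\le24$.
\item[\rm(3)] $24\Z_{>0}\subset\mathcal C_{25}\subset12\Z_{\ge2}$.
\item[\rm(4)] For $N\ge26$ the set $\mathcal C_N$ is nonempty. Each of its elements is a multiple of $12$ and is at least $(N^2-25N+48)/2$.
\end{itemize}
The only algebra with $(N,c)=(24,12)$ is $V^{f\natural}$, and the only one with $(N,c)=(25,24)$ is $V^\Gamma$.
\end{theorem}
\pr
The subalgebra $W$ contains $L$, so it has central charge $c$. The restrictions on $c$ therefore follow from Theorems \ref{three}, \ref{four} and \ref{five}; note that $6k$ is a multiple of the generator $3$. The stated values are attained by tensor products of the algebras in section 4, and by tensor powers of $V^{f\natural}$ and $V^\Gamma$ with the frames of Theorem \ref{exist}. Example \ref{free} shows that $\mathcal C_N$ is never empty. The last assertion is Proposition \ref{uniq}.
\myqed

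\begin{corollary}
A unitary vertex operator superalgebra has at most $4$ supersymmetries if $c\notin12\Z$, at most $24$ if $c<24$, and at most $25$ if $c<48$. All three bounds are attained. The Conway moonshine module is the only one with $c<24$ and $24$ supersymmetries.
\end{corollary}

\end{document}
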